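\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\FOV}{\operatorname{FOV}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Sharp Convergence Rates for Full and Restarted GMRES\\ with Hermitian Preconditioning}
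\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{MSCodes:} 65F10, 65F08, 15A60, 30E10

\begin{abstract}
This article studies GMRES for a positive definite, non-Hermitian matrix $\bA$, with a Hermitian preconditioner that also defines the inner product. Spillane bounded the residual in terms of two numbers: the condition number $\kappa$ of the preconditioned Hermitian part, and the size $\rho$ of the skew-Hermitian part relative to the Hermitian part. Here, the worst case for given $\kappa$ and $\rho$ is determined. It is found exactly for one iteration, and up to an absolute constant in the exponent for any larger number of iterations. This gives the worst-case rate of restarted GMRES for every restart length $k\geq 2$. The main tool is a field of values estimate that has no leading constant. It also shows that, for any matrix and any $k\geq2$, the relative residual is at most a fixed power of the scalar min-max value on the field of values.
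\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

GMRES \cite{SaadSchultz} approximates the solution of a non-singular linear system
\[
\bA\bx=\bb
\]
by minimizing the residual over a Krylov subspace. In order to limit storage, it is usually restarted after a fixed number of iterations. The aim of this work is to find out how fast the full and restarted methods are guaranteed to converge when $\bA$ is positive definite and a preconditioner is available for its Hermitian part.

The first estimates for positive definite matrices are due to Eisenstat, Elman and Schultz \cite{EES}. Starke \cite{Starke} refined them and worked in the inner product induced by the preconditioner. In that setting, Spillane \cite{Spillane} proved a bound that separates the quality of the preconditioner from the non-Hermitianness of the problem. Deflation was added in \cite{SS1}, and other recent extensions of \cite{EES} can be found in \cite{Embree,GN}. The bound in \cite{Spillane} is obtained one iteration at a time. It therefore survives restarting, but it cannot tell a long cycle from a short one.

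A second family of estimates comes from polynomial approximation on the field of values. Beckermann, Goreinov and Tyrtyshnikov \cite{BGT} and Beckermann \cite{Beckermann} use Faber polynomials. Crouzeix and Palencia \cite{CP} bound the norm of a matrix polynomial by $1+\sqrt2$ times its maximum on the field of values, and the optimal constant $2$ was obtained in 2026 by Jin \cite{Jin} and by Lorist and Schwenninger \cite{LS}. Spillane and Szyld \cite{SS2} improve on \cite{Spillane} by applying \cite{CP} on rectangles. These estimates describe long runs well. Because of their leading constant, they give no information on a cycle that is too short to halve the scalar min-max value.

The present work covers all cycle lengths with a single estimate, and proves that this estimate has the right order. The results are summarized and compared with the literature in Section~\ref{sec:main}. Section~\ref{sec:general} deals with a general preconditioner and a general inner product. Section~\ref{sec:herm} specializes to Hermitian preconditioning and includes the lower bounds. In Section~\ref{sec:illus}, the estimates are evaluated on two examples.

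\section{Setting, notation and main results}
\label{sec:main}

The data may be real or complex, and the terminology is that of \cite{Spillane}. WP-GMRES is GMRES with a non-singular right preconditioner $\bH$, in the inner product $\langle\bx,\by\rangle_\bW=\by^*\bW\bx$ of a Hermitian positive definite (hpd) matrix $\bW$. It is called WHP-GMRES when $\bH$ is hpd and $\bW=\bH$. The suffix $(k)$ indicates a restart after each cycle of $k$ iterations. Norms and inner products without a subscript are Euclidean. Let
\[
\bB=\bW^{1/2}\bA\bH\bW^{-1/2},\qquad
\FOV(\bB)=\{\langle\bB\by,\by\rangle;\ \by\in\mathbb C^n,\ \|\by\|=1\}.
\]
This set is the $\bW$-field of values of $\bA\bH$. With $\mathbb P_k$ the complex polynomials of degree at most $k$, and $\Omega\subset\mathbb C$ compact, define
\[
E_k(\bB)=\min_{p\in\mathbb P_k,\ p(0)=1}\|p(\bB)\|,\qquad
K_k(\Omega)=\min_{p\in\mathbb P_k,\ p(0)=1}\ \max_{z\in\Omega}|p(z)|.
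\]
By the minimization property of GMRES, the residuals $\br_k=\bb-\bA\bx_k$ satisfy
\begin{equation}\label{eq:ideal}
\|\br_k\|_\bW\leq E_k(\bB)\,\|\br_0\|_\bW .
\end{equation}
For real data, this follows by taking the real parts of the coefficients of $p$.

Let $\bM(\bA)=(\bA+\bA^*)/2$ and $\bN(\bA)=(\bA-\bA^*)/2$. The matrix $\bA$ is called positive definite if $\bM(\bA)$ is hpd. In that case, and for hpd $\bH$, let $\kappa\geq1$ and $\rho\geq0$ be any numbers such that
\begin{equation}\label{eq:class}
\frac{\lambda_{\max}(\bH\bM(\bA))}{\lambda_{\min}(\bH\bM(\bA))}\leq\kappa,
\qquad
\text{spectral radius of }\bM(\bA)^{-1}\bN(\bA)\leq\rho .
\end{equation}
The main result of \cite{Spillane} is that WHP-GMRES satisfies
\begin{equation}\label{eq:old}
\frac{\|\br_k\|_\bH}{\|\br_0\|_\bH}\leq\left[1-\frac1{\kappa(1+\rho^2)}\right]^{k/2}.
\end{equation}
The new estimates involve the quantities
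\begin{gather*}
\widehat\kappa=\kappa\left(\rho+\sqrt{1+\rho^2}\right)^2,\qquad
\chi=\kappa\sqrt{1+\rho^2},\qquad
\theta=\arctan\rho,\qquad
\mu=2-\frac{2\theta}{\pi}\in(1,2],\\
k_*=\chi^{1/\mu},\qquad
\Lambda_k=\min\left\{\frac{k^\mu}{\chi},\ \frac{k}{k_*}\right\}.
\end{gather*}
The first term in $\Lambda_k$ is the smaller one when $k\leq k_*$.

\begin{theorem}[Summary of main results]\label{th:main}
\leavevmode
\begin{enumerate}
\item Let $\Omega$ be a compact convex set that contains $\FOV(\bB)$ but not $0$. Then WP-GMRES satisfies
\begin{equation}\label{eq:power}
\frac{\|\br_k\|_\bW}{\|\br_0\|_\bW}\leq K_k(\Omega)^{1/270}\quad\text{for all }k\geq2 .
\end{equation}
\item Let $\bA$ be positive definite, let $\bH$ be hpd, and assume \eqref{eq:class}. Then WHP-GMRES satisfies
\begin{align}
\frac{\|\br_k\|_\bH}{\|\br_0\|_\bH}&\leq\left(\frac{\widehat\kappa-1}{\widehat\kappa+1}\right)^k&&\text{for all }k\geq1,\label{eq:one}\\
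\frac{\|\br_k\|_\bH}{\|\br_0\|_\bH}&\leq\exp(-\Lambda_k/30)&&\text{for all }k\geq2.\label{eq:many}
\end{align}
\item For all $\kappa$ and $\rho$, estimate \eqref{eq:one} is attained at $k=1$. If $\kappa\geq2$ or $\rho\geq1$, then for each $k\geq2$ there is a real problem satisfying \eqref{eq:class} on which every cycle of WHP-GMRES$(k)$ multiplies the residual norm by at least $\exp(-30\Lambda_k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of \eqref{eq:ideal}, estimate \eqref{eq:power} is Theorem~\ref{th:power} and estimate \eqref{eq:many} is Theorem~\ref{th:many}. Estimate \eqref{eq:one} and its case of equality are Theorem~\ref{th:one}. The last assertion is Theorem~\ref{th:lower}.
\end{proof}

The parameters excluded from the last assertion are treated in Remark~\ref{rem:small}. Since $\br_0$ is arbitrary, the upper bounds apply to each cycle of a restarted method. Hence, for $k\geq2$, the worst-case average number of iterations that WHP-GMRES$(k)$ spends to divide the residual by $e$ is within a factor $30$ of
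\[
\frac{k}{\Lambda_k}=\max\left\{\frac{\kappa\sqrt{1+\rho^2}}{k^{\mu-1}},\ \left(\kappa\sqrt{1+\rho^2}\right)^{1/\mu}\right\}.
\]
The number given by \eqref{eq:old} is about $2\kappa(1+\rho^2)$, whatever the value of $k$.

\paragraph{Connection to previous results}
Estimate \eqref{eq:one} is strictly smaller than \eqref{eq:old} when $\kappa>1$, and equal to it when $\kappa=1$. For $\rho=0$ it is the Kantorovich bound. Samarskii and Nikolaev \cite{SN} obtain a factor of the same form when the skew-Hermitian part is bounded in norm, rather than relative to the Hermitian part.

The bound in \cite{SS2} that depends only on $\kappa$ and $\rho$ is posed on the rectangle $[1,\kappa]+\ii[-\kappa\rho,\kappa\rho]$. The left edge of this rectangle alone forces $K_k\geq e^{-k/(\kappa\rho)}$. For fixed $\rho>0$, the resulting iteration count is thus at least proportional to $\kappa$, against $\kappa^{1/\mu}$ in \eqref{eq:many}. The other rectangle in \cite{SS2} requires the spectral radius of $\bH\bN(\bA)$ as additional information.

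The two ends of the range of $k$ in \eqref{eq:many} are within reach of known results. For $k=2$, a decrease of order $1/\chi$ is also achieved by the extragradient method \cite{Tseng,Azizian}, and repeating it gives the order $k/\chi$. For $k\gg k_*$, the estimate is an application of \cite{Beckermann} to a trapezoid. The exponent $1/\mu$ was found by Chen, Epperly, Mahoney, Meyer and Urschel \cite{CEMMU}, whose main theorem gives the matrix-vector complexity of normal systems with spectrum in a sector. The contribution of \eqref{eq:many} is the optimal order $k^\mu/\chi$ in the whole range $2\leq k\leq k_*$, for non-normal matrices and uniformly in $\kappa$ and $\rho$. This does not follow from the inequality $E_k(\bB)\leq2K_k(\Omega)$ of \cite{Jin,LS}. Indeed, by Theorem~\ref{th:lower}, its right-hand side on the trapezoid exceeds $1$ for all $k\leq k_*/44$.

\section{Convergence of WP-GMRES from the field of values}
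\label{sec:general}

In this section, $\Omega$ is compact and convex, $\FOV(\bB)\subset\Omega$ and $0\notin\Omega$. If $\Omega$ is a single point then $E_k(\bB)=0$ for $k\geq1$, so this case is discarded. Dividing $\bB$ and $\Omega$ by the point of $\Omega$ closest to $0$ changes neither $E_k$ nor $K_k$. It is therefore assumed that
\begin{equation}\label{eq:normal}
1\in\Omega\subset\{z;\ \Re z\geq1\}.
\end{equation}

\subsection{Green function and Faber polynomials}

Let $\Phi$ map the complement of $\Omega$ conformally onto $\{|w|>1\}$, with $\Phi(\infty)=\infty$. The Green function is $g=g_\Omega=\log|\Phi|$, extended by zero on $\Omega$. It is continuous and it decreases when $\Omega$ is enlarged. Up to an additive constant, it equals $\int\log|z-\zeta|\,d\omega(\zeta)$ for a probability measure $\omega$ on $\Omega$. The Bernstein--Walsh inequality states that $|p|\leq e^{kg}\max_\Omega|p|$ on $\mathbb C$ for $p\in\mathbb P_k$. See \cite{Ransford} for these facts.

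The Faber polynomial $F_k$ is the polynomial part of $\Phi^k$ at infinity. For convex $\Omega\supset\FOV(\bB)$ and $k\geq1$, it is proved in \cite{Beckermann} and \cite{KP}, respectively, that
\begin{equation}\label{eq:faber}
\|F_k(\bB)\|\leq2,\qquad |F_k(z)-\Phi(z)^k|\leq1\quad\text{for }z\notin\Omega .
\end{equation}
As in \cite{Beckermann}, the choice $p=F_k/F_k(0)$ gives
\begin{equation}\label{eq:beck}
E_k(\bB)\leq\frac{2}{e^{kg(0)}-1},\quad\text{so that}\quad E_k(\bB)\leq e^{-kg(0)/2}\ \text{ if }kg(0)\geq2 .
\end{equation}

Short cycles are governed by the values of $g$ further away from $\Omega$. For $r>0$, let
\[
G(r)=g(1-r).
\]

\begin{lemma}\label{lem:G}
Under \eqref{eq:normal}, the following properties hold for $r>0$.
\begin{itemize}
\item[(a)] $r\,|\Phi'(1-r)/\Phi(1-r)|\geq rG'(r)\geq\tanh(G(r)/2)$. In particular, $G$ is increasing and $\sinh^2(G(r)/2)/r$ is non-decreasing.
\item[(b)] $G(r)/r$ is non-increasing.
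\item[(c)] $g(z)+g(\bar z)\leq2G(r)$ whenever $|z-1|=r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By convexity, $z\mapsto1+t(z-1)$ maps the complement of $\Omega$ into itself for $t\geq1$. The function $g(1+t(z-1))-g(z)$ is harmonic there, including at infinity, and its boundary values are non-negative. So it is non-negative. Differentiating at $t=1$ gives
\[
U(z):=\Re\frac{(z-1)\Phi'(z)}{\Phi(z)}\geq0 .
\]
The function $U$ is harmonic outside $\Omega$ and $U(\infty)=1$. Harnack's inequality in the variable $1/\Phi(z)$ yields $U\geq(1-e^{-g})/(1+e^{-g})=\tanh(g/2)$. Since $U(1-r)=rG'(r)$, both inequalities follow. The logarithmic derivative of $\sinh^2(G/2)$ is then $G'\coth(G/2)\geq1/r$.

(b) This is Harnack's inequality for the positive harmonic function $g$ in the half-plane $\Re z<1$.

(c) Let $z=1+re^{\ii t}$ and $\zeta=1+\xi\in\Omega$, so that $\Re\xi\geq0$. The quantity
$|z-\zeta|\,|\bar z-\zeta|=|\xi^2-2\xi r\cos t+r^2|$
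is a convex function of $\cos t$. It is therefore at most $\max\{|\xi-r|^2,|\xi+r|^2\}=|(1-r)-\zeta|^2$. It remains to take logarithms and to integrate with respect to $\omega$.
\end{proof}

\subsection{A residual bound with no leading constant}

The following lemma is the key step. A resolvent of $\bB$ is a contraction, but it is not a polynomial of low degree. Its pole is removed by a correction that has the complementary operator as a factor on both sides. Thanks to this structure, the sum is still a contraction, even though the middle factor of the correction is only known to have norm at most $1/2$.

\begin{lemma}\label{lem:key}
Assume that $\Re\langle\bB\by,\by\rangle\geq\|\by\|^2$ for all $\by$. Let $d>0$ and $F\in\mathbb P_k$ be such that $F'(-d)\neq0$ and
\begin{equation}\label{eq:cond}
2\,\|F(\bB)-F(-d)\bI\|\leq(d+1)\,|F'(-d)| .
\end{equation}
Then
\begin{equation}\label{eq:key}
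E_k(\bB)\leq1-\frac{2d-1}{2d(d+1)} .
\end{equation}
\end{lemma}

\begin{proof}
Set $r=d+1$ and
\[
h(z)=-\frac{F(z)-F(-d)}{rF'(-d)},\qquad
q(z)=\frac{r}{z+d}+\left(\frac{z-1}{z+d}\right)^2h(z).
\]
Then $h(-d)=0$, $h'(-d)=-1/r$ and $\|h(\bB)\|\leq1/2$. The polynomial $r(z+d)+(z-1)^2h(z)$ vanishes at $-d$, and so does its derivative. Hence $q\in\mathbb P_k$.

Next, it is shown that $\|q(\bB)\|\leq1$. Let $\bR=r(\bB+d\bI)^{-1}$ and $\bV=(\bB-\bI)(\bB+d\bI)^{-1}$, so that
\[
\bR+\bV=\bI,\qquad q(\bB)=\bR+\bV h(\bB)\bV .
\]
Let $\bx$ and $\by$ be unit vectors. With $\bw=(\bB+d\bI)^{-1}\bx$, it holds that $\Re\langle\bV\bx,\bR\bx\rangle=r\Re\langle(\bB-\bI)\bw,\bw\rangle\geq0$. The same argument applies to $\bB^*$. Consequently,
\[
\|\bR\bx\|^2+\|\bV\bx\|^2\leq1,\qquad\|\bR^*\by\|^2+\|\bV^*\by\|^2\leq1 .
\]
The number $\alpha=|\langle\bR\bx,\by\rangle|$ is bounded by both $\|\bR\bx\|$ and $\|\bR^*\by\|$. Therefore
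\[
|\langle q(\bB)\bx,\by\rangle|\leq\alpha+\tfrac12\|\bV\bx\|\,\|\bV^*\by\|\leq\alpha+\tfrac12(1-\alpha^2)\leq1 .
\]

Finally, every $p\in\mathbb P_k$ satisfies $E_k(\bB)|p(0)|\leq\|p(\bB)\|$. Apply this to $q$ and to $h$. Since $r/d=q(0)-h(0)/d^2$, the result is
\[
\frac{d+1}{d}\,E_k(\bB)\leq1+\frac1{2d^2},
\]
which is \eqref{eq:key}.
\end{proof}

Faber polynomials provide a suitable $F$ once $g(-d)$ is of order $1/k$. Define
\[
t_2=0.8,\qquad t_k=2.1/k\quad\text{for }k\geq3 .
\]

\begin{theorem}[Convergence of one cycle]\label{th:cycle}
Assume \eqref{eq:normal}. Let $k\geq2$ and let $d>0$ satisfy $\tanh(g(-d)/2)\geq t_k$. Then \eqref{eq:key} holds. In particular, $E_k(\bB)\leq1-1/(2d)$ if $d\geq2$.
\end{theorem}

\begin{proof}
Write $r=d+1$ and $\gamma=g(-d)=G(r)$. It suffices to check the assumptions of Lemma~\ref{lem:key}.

For $k\geq3$, take $F=F_k$. By \eqref{eq:faber}, the left-hand side of \eqref{eq:cond} is at most $2e^{k\gamma}+6$. The function $F_k-\Phi^k$ is bounded by $1$ in the half-plane $\Re z<1$. By the Schwarz--Pick lemma, its derivative at $-d$ has modulus at most $1/(2r)$. Together with Lemma~\ref{lem:G}(a), this gives
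\[
r|F_k'(-d)|\geq k\tanh(\gamma/2)\,e^{k\gamma}-\tfrac12\geq2.1\,e^{k\gamma}-\tfrac12 .
\]
So \eqref{eq:cond} holds if $e^{k\gamma}\geq65$. This is the case because $k\gamma\geq2k\tanh(\gamma/2)\geq4.2$ and $e^{4.2}>66$.

For $k=2$, take $F=F_1\cdot(F_1-F_1(-d))$, which vanishes at $-d$. Here $e^\gamma\geq9$, so $f:=|F_1(-d)|\geq8$. The left-hand side of \eqref{eq:cond} is at most $4(2+f)$. The polynomial $F_1$ is affine, and $|F_1(1)|\leq2$ by \eqref{eq:faber} applied to the $1\times1$ matrix $(1)$. Hence
\[
r|F'(-d)|=f\,|F_1(-d)-F_1(1)|\geq f(f-2)\geq6f\geq4(2+f).\qedhere
\]
\end{proof}

\subsection{Comparison with normal matrices}

The next lemma limits what polynomials can achieve on $\Omega$. Its second part is a Markov-type estimate, proved by the classical method of Szeg\H{o} \cite{Szego}: the Bernstein--Walsh inequality is applied on a small disk centered on the boundary.

\begin{lemma}\label{lem:lower}
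Assume \eqref{eq:normal}. Then $-\log K_k(\Omega)\leq kg(0)$. Moreover, if $r>0$ and $kG(r)\leq1$, then $-\log K_k(\Omega)\leq3.7/r$.
\end{lemma}

\begin{proof}
It is enough to bound $\log|p(0)|$ for $p\in\mathbb P_k$ with $\max_\Omega|p|=1$. The first claim is the Bernstein--Walsh inequality. If $r\leq1$, the second follows from it, since $kg(0)=kG(1)\leq kG(r)/r\leq1/r$ by Lemma~\ref{lem:G}(b).

If $r>1$, consider the polynomial $Q(z)=p(z)\overline{p(\bar z)}$. By Lemma~\ref{lem:G}(c) and the maximum principle, $|Q|\leq e^2$ on the disk $|z-1|\leq r$. Also $|Q(1)|\leq1$. The Schwarz--Pick lemma on this disk gives $|p(0)|^2=|Q(0)|\leq1+e^2/r$. Thus $\log|p(0)|\leq e^2/(2r)\leq3.7/r$.
\end{proof}

\begin{theorem}[Power of the min-max value]\label{th:power}
Let $\Omega$ be compact and convex, with $\FOV(\bB)\subset\Omega$ and $0\notin\Omega$. For every $k\geq2$,
\[
E_k(\bB)\leq K_k(\Omega)^{1/270}.
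\]
\end{theorem}

\begin{proof}
Assume \eqref{eq:normal}. The function $G$ increases continuously from $0$ to $\infty$, so there is an $r_*>0$ with $\tanh(G(r_*)/2)=t_k$.

Suppose that $r_*\geq3$. Theorem~\ref{th:cycle} with $d=r_*-1$ gives $E_k(\bB)\leq e^{-1/(2r_*)}$. On the other hand, $k^2\sinh^2(G(r_*)/2)=k^2t_k^2/(1-t_k^2)\leq9$. By Lemma~\ref{lem:G}(a),
\[
kG(r_*/36)\leq2k\sinh\frac{G(r_*/36)}2\leq\frac k3\sinh\frac{G(r_*)}2\leq1 .
\]
Lemma~\ref{lem:lower} gives $K_k(\Omega)\geq e^{-134/r_*}$, and the result follows.

Suppose that $r_*<3$. Theorem~\ref{th:cycle} with $d=2$ gives $E_k(\bB)\leq3/4$. If $kg(0)\leq2$, this is enough because $K_k(\Omega)\geq e^{-2}$. If $kg(0)>2$, then \eqref{eq:beck} and Lemma~\ref{lem:lower} give $E_k(\bB)\leq K_k(\Omega)^{1/2}$, which is enough because $K_k(\Omega)\leq1$.
\end{proof}

\begin{remark}[The case $k=1$]
No positive exponent is valid for $k=1$. Let $R>1$ and $\bB=\left(\begin{smallmatrix}R&2\\0&R\end{smallmatrix}\right)$. Its field of values is the disk of center $R$ and radius $1$, on which $K_1\leq1/R$. One iteration from the residual $(1,-R)^\top$ multiplies the norm by $2R/(1+R^2)=1-O((R-1)^2)$. Now let $R\to1$.
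\end{remark}

It is well known that normal matrices attain the min-max value \cite{GG,Joubert}. The version below also covers restarts. It shows that only the value of the exponent can be improved in Theorem~\ref{th:power}.

\begin{lemma}\label{lem:attain}
For each $k\geq1$, there are a normal matrix with spectrum in $\Omega$ and an initial residual for which every cycle of GMRES$(k)$ multiplies the residual norm by exactly $K_k(\Omega)$. They can be chosen real if $\Omega$ is symmetric about the real axis.
\end{lemma}

\begin{proof}
Let $p_*$ attain $K_k(\Omega)$. By the characterization of best uniform approximations \cite{RS}, there are finitely many points $z_j\in\Omega$ and weights $w_j>0$ such that
\[
|p_*(z_j)|=K_k(\Omega),\qquad\sum_jw_j\,\overline{p_*(z_j)}\,z_j^l=0\quad(l=1,\dots,k).
\]
Let $\bB=\operatorname{diag}(z_j)$, and let the squared moduli of the entries of $\br_0$ be proportional to the $w_j$. Then $p_*(\bB)\br_0$ is orthogonal to $\bB\br_0,\dots,\bB^k\br_0$, so it is the GMRES residual. The moduli of its entries are those of $\br_0$ multiplied by $K_k(\Omega)$. The argument therefore repeats at each cycle.

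In the symmetric case, $p_*$ can be taken real by averaging it with $\overline{p_*(\bar z)}$. Identifying $\mathbb C^n$ with $\mathbb R^{2n}$ then gives a real normal matrix, with eigenvalues $z_j$ and $\bar z_j$, that has the same residual norms.
\end{proof}

\section{Hermitian preconditioning for positive definite \texorpdfstring{$\bA$}{A}}
\label{sec:herm}

From now on, $\bA$ is positive definite, $\bW=\bH$ is hpd, and \eqref{eq:class} holds. Then $\bB=\bH^{1/2}\bA\bH^{1/2}$. The matrix $\bM(\bB)$ is similar to $\bH\bM(\bA)$. The skew-Hermitian matrix $\bS=\bM(\bB)^{-1/2}\bN(\bB)\bM(\bB)^{-1/2}$ is similar to $\bM(\bA)^{-1}\bN(\bA)$. Scaling $\bH$ does not affect the iterates, so it can be assumed that
\begin{equation}\label{eq:fact}
\bB=\bM(\bB)^{1/2}(\bI+\bS)\bM(\bB)^{1/2},\qquad\bI\leq\bM(\bB)\leq\kappa\bI,\qquad\|\bS\|\leq\rho .
\end{equation}

\subsection{One iteration}

Let $u,v\geq0$ be defined by $\kappa=e^{2u}$ and $\rho=\sinh v$. Then $\widehat\kappa=e^{2(u+v)}$ and $(\widehat\kappa-1)/(\widehat\kappa+1)=\tanh(u+v)$.

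\begin{theorem}[Exact one-step factor]\label{th:one}
For all $\by\in\mathbb C^n$,
\begin{equation}\label{eq:kant}
\|\bB\by\|\,\|\by\|\leq\cosh(u+v)\,\Re\langle\bB\by,\by\rangle .
\end{equation}
Consequently, \eqref{eq:one} holds for WHP-GMRES, and also for the restarted and truncated (Orthomin) versions considered in \cite{Spillane}. For all $\kappa$ and $\rho$, a real $2\times2$ problem gives equality in \eqref{eq:one} at $k=1$.
\end{theorem}

\begin{proof}
Inequality \eqref{eq:kant} is homogeneous in $\bB$ and in $\by$. It can thus be assumed that $\bB=\bD^{1/2}(\bI+\bS)\bD^{1/2}$, where $\bD$ is hpd with eigenvalues $e^{s_j}$, $|s_j|\leq u$, and that $\bx=\bD^{1/2}\by$ is a unit vector. Then $\Re\langle\bB\by,\by\rangle=1$.

Set $C=\cosh v$, $\bz=(\bI+\bS)\bx$ and $\bw=C\bx$. Since $\bS$ is skew-Hermitian, $\|\bz\|^2=1+\|\bS\bx\|^2\leq C^2$ and $\Re\langle\bz,\bw\rangle=C$. Hence $\|\bz\pm\bw\|^2\leq2C^2\pm2C$, and
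\[
\|\bz\|^2+\|\bw\|^2\leq2C\cosh v,\qquad\|\bz-\bw\|\,\|\bz+\bw\|\leq2C\sinh v .
\]
In an orthonormal eigenbasis of $\bD$, the coordinates satisfy
\begin{align*}
e^{s_j}|z_j|^2+e^{-s_j}|w_j|^2&=\cosh s_j\,(|z_j|^2+|w_j|^2)+\sinh s_j\,(|z_j|^2-|w_j|^2)\\
&\leq\cosh u\,(|z_j|^2+|w_j|^2)+\sinh u\,|z_j-w_j|\,|z_j+w_j| .
\end{align*}
Summing over $j$ and using the Cauchy--Schwarz inequality gives
\[
2C\|\bB\by\|\,\|\by\|\leq\|\bB\by\|^2+C^2\|\by\|^2=\langle\bD\bz,\bz\rangle+\langle\bD^{-1}\bw,\bw\rangle\leq2C\cosh(u+v),
\]
which proves \eqref{eq:kant}.

By \cite{EES} and \cite[Section 3]{Spillane}, each iteration of the listed algorithms satisfies
\[
\frac{\|\br_{i+1}\|_\bH^2}{\|\br_i\|_\bH^2}\leq1-\frac{|\langle\bB\by,\by\rangle|^2}{\|\bB\by\|^2\|\by\|^2},\qquad\by=\bH^{1/2}\br_i,
\]
with equality for $i=0$. By \eqref{eq:kant}, the right-hand side is at most $\tanh^2(u+v)$.

For the case of equality, take $\bH=\bI$, $\bA=\bB$ and $\br_0=\by=\bD^{-1/2}\bx$, with
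\[
\bD=\begin{pmatrix}e^{-u}&0\\0&e^u\end{pmatrix},\qquad
\bS=\begin{pmatrix}0&-\rho\\\rho&0\end{pmatrix},\qquad
\bx=\begin{pmatrix}\cos\phi\\\sin\phi\end{pmatrix},\qquad\phi=\frac\pi4-\frac\theta2 .
\]
The matrix $\bI+\bS$ is $C$ times the rotation by $\theta$, so $\bz=C(\sin\phi,\cos\phi)^\top$. It follows that $\|\bB\by\|=C\|\by\|$ and $\|\by\|^2=\cosh u+\sinh u\sin\theta$. As $\sin\theta=\tanh v$, this gives $\|\bB\by\|\,\|\by\|=\cosh(u+v)$, while $\langle\bB\by,\by\rangle=1$.
\end{proof}

Estimate \eqref{eq:old} is recovered from $\cosh^2(u+v)\leq e^{2u}\cosh^2v=\kappa(1+\rho^2)$. This inequality is strict unless $\kappa=1$.

\subsection{Two or more iterations}

By \eqref{eq:fact}, the field of values of $\bB$ is contained in the trapezoid
\[
T=\{z;\ 1\leq\Re z\leq\kappa,\ |\Im z|\leq\rho\Re z\},
\]
which satisfies \eqref{eq:normal}. In turn, $T$ is contained in the triangle $\Delta$ with vertices $0$ and $\chi e^{\pm\ii\theta}$. The Green function of $\Delta$ is now estimated from both sides.

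\begin{lemma}\label{lem:tri}
For $d>0$, it holds that $g_\Delta(-d)\leq(4d/\chi)^{1/\mu}$. Moreover, for $0<t<1$,
\[
\tanh\frac{g_\Delta(-d)}2\geq t\qquad\text{if}\qquad d\geq D(t):=\frac4\pi(1+\sin\theta)\,\chi\,\frac{t^\mu}{1-t^2}.
\]
\end{lemma}

\begin{proof}
Let $\Psi(w)=-cw+O(1)$ map $\{|w|>1\}$ conformally onto the complement of $\Delta$, where $c>0$ is the capacity of $\Delta$. The triangle contains a segment of length $\chi$, and its perimeter is $\int_{|w|=1}|\Psi'|\,|dw|\geq2\pi c$. Therefore
\begin{equation}\label{eq:cap}
\chi/4\leq c\leq(1+\sin\theta)\chi/\pi .
\end{equation}
By symmetry, $\Psi$ maps $(1,\infty)$ onto the negative real axis. So $\delta(s)=-\Psi(e^s)$ increases from $\delta(0)=0$ and satisfies $g_\Delta(-\delta(s))=s$.

The boundary of $\Delta$ turns by $\pi a$ at the origin and by $\pi b$ at the other two vertices, where $a=\mu-1$ and $b=1-a/2$. The exterior Schwarz--Christoffel formula \cite{DT} reads
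\[
\Psi'(w)=-c\,(1-w^{-1})^a\,(1-2w^{-1}\cos\beta+w^{-2})^b ,
\]
where $e^{\pm\ii\beta}$ are the preimages of these two vertices. The expansion of a derivative has no term in $w^{-1}$, so $-2\cos\beta=a/b$. If $\rho=0$, the formula remains true and gives the Joukowski map. It follows that
\[
\delta'(s)=c\,\big(2\sinh(s/2)\big)^a\,\big(2\cosh s+a/b\big)^b .
\]

The last factor is at least $(2/b)^b$. This is at least $2$, because $b\log(2/b)$ is concave and equals $\log2$ at $b=1/2$ and at $b=1$. Thus $\delta(s)\geq2cs^\mu/\mu\geq\chi s^\mu/4$, which is the first claim.

The arithmetic-geometric mean inequality with weights $b$ and $a/2$ gives
\[
(2\cosh s+a/b)^b\,(2\cosh s+2)^{a/2}\leq2(\cosh s+a).
\]
Since $2\cosh s+2=4\cosh^2(s/2)$, it is deduced that
\[
\delta'(s)\leq2c\tanh^a(s/2)\,(\cosh s+a)=\frac{d}{ds}\left[4c\tanh^\mu(s/2)\cosh^2(s/2)\right].
\]
For $t=\tanh(s/2)$, integration and \eqref{eq:cap} yield $\delta(s)\leq4c\,t^\mu/(1-t^2)\leq D(t)$. This is the second claim.
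\end{proof}

\begin{theorem}[Convergence of WHP-GMRES]\label{th:many}
For every $k\geq2$,
\begin{equation}\label{eq:explicit}
E_k(\bB)\leq1-\min\left\{\frac14,\frac{k^\mu}{30\chi}\right\}
\qquad\text{and}\qquad
E_k(\bB)\leq\frac2{e^{k/(3k_*)}-1}.
\end{equation}
Consequently, $E_k(\bB)\leq\exp(-\Lambda_k/30)$.
\end{theorem}

\begin{proof}
If $T$ is a point then $E_k(\bB)=0$. Otherwise, Section~\ref{sec:general} applies with $\Omega=T$, and $g_T\geq g_\Delta$. With $\tau=kt_k$, it holds that
\[
D(t_k)\leq\frac4\pi\cdot\frac{\tau^2}{1-t_k^2}\cdot(1+\theta)\,\tau^{-2\theta/\pi}\cdot\frac\chi{k^\mu}.
\]
For $k\geq3$, $\tau=2.1$ and $1-t_k^2\geq0.51$. The maximum of $(1+\theta)\tau^{-2\theta/\pi}$ is reached at $1+\theta=\pi/(2\log\tau)$ and is less than $1.25$. For $k=2$, $\tau=1.6$ and $1-t_k^2=0.36$. The maximum over $[0,\pi/2]$ is reached at $\pi/2$ and is less than $1.61$. In both cases $D(t_k)\leq15\chi/k^\mu$. By Lemma~\ref{lem:tri}, Theorem~\ref{th:cycle} applies with $d=\max\{2,15\chi/k^\mu\}$. This proves the first inequality.

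Next, let $t=1/(2k_*)\leq1/2$. Then $\chi t^\mu\leq1/2$, so $D(t)\leq16/(3\pi)<2$. Lemma~\ref{lem:tri} gives $g_T(-2)\geq2t=1/k_*$, and Lemma~\ref{lem:G}(b) gives $g_T(0)\geq1/(3k_*)$. The second inequality now follows from \eqref{eq:beck}.

If $k\leq6k_*$, then $\Lambda_k/30\leq\min\{1/4,k^\mu/(30\chi)\}$, and the last claim follows from the first inequality. If $k>6k_*$, then $kg_T(0)\geq2$, and \eqref{eq:beck} gives $E_k(\bB)\leq e^{-k/(6k_*)}\leq e^{-\Lambda_k/30}$.
\end{proof}

\subsection{Optimality}

\begin{theorem}[Matching lower bound]\label{th:lower}
Assume that $\kappa\geq2$ or $\rho\geq1$, and let $k\geq2$. Then $K_k(T)\geq\exp(-30\Lambda_k)$. Moreover, there is a real problem satisfying \eqref{eq:class} on which every cycle of WHP-GMRES$(k)$ multiplies the residual norm by $K_k(T)$.
\end{theorem}

\begin{proof}
If $\kappa\geq2$, then $T$ contains $1+\frac12\Delta$. By Lemma~\ref{lem:tri},
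\[
G(r)=g_T(1-r)\leq g_\Delta(-2r)\leq(8r/\chi)^{1/\mu}.
\]
The first part of Lemma~\ref{lem:lower} gives $-\log K_k(T)\leq8k/k_*$. The second part, with $r=\chi/(8k^\mu)$, gives $-\log K_k(T)\leq29.6\,k^\mu/\chi$.

If $\kappa<2$ and $\rho\geq1$, then $\chi\leq3\rho$. The trapezoid contains the segment $[1-\ii\rho,1+\ii\rho]$, whose Green function at $0$ is $\operatorname{arsinh}(1/\rho)\leq1/\rho$. Thus $-\log K_k(T)\leq3k/\chi\leq3\Lambda_k$.

Finally, take $\bH=\bI$ and let $\bA$ be the real normal matrix of Lemma~\ref{lem:attain}. The eigenvalues of $\bM(\bA)$ are the numbers $\Re z_j\in[1,\kappa]$. Those of $\bM(\bA)^{-1}\bN(\bA)$ are $\pm\ii\Im z_j/\Re z_j$. So \eqref{eq:class} holds.
\end{proof}

\begin{remark}[Small $\kappa$ and $\rho$]\label{rem:small}
If $\kappa<2$ and $\rho<1$, the factor $\tanh(u+v)$ in \eqref{eq:one} is bounded away from $1$, and \eqref{eq:one} already has the right order in the exponent. Indeed, the segments $[1,\kappa]$ and $[1-\ii\rho,1+\ii\rho]$ lie in $T$, so
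\[
K_k(T)^{1/k}\geq e^{-g_T(0)}\geq\max\{\tanh(u/2),\tanh(v/2)\}\geq\tfrac14\tanh(u+v),
\]
and $K_k(T)$ is attained as above.
\end{remark}

\section{Illustration: evaluation of the bounds}
\label{sec:illus}

Like \eqref{eq:old}, estimates \eqref{eq:one} and \eqref{eq:many} depend on the problem only through $\kappa$ and $\rho$. The conclusions of \cite{Spillane} on scalability and mesh independence therefore carry over. The figures below are values of the bounds, not measured iteration counts.

\paragraph{Convection-diffusion-reaction}
For this problem, preconditioned by a two-level Schwarz method, \cite[Section 5]{Spillane} considers $\kappa=63$ and $\rho=1$. Then $\mu=3/2$ and $D(0.05)<2.171$. Lemmas~\ref{lem:tri} and~\ref{lem:G}(b) give $g_T(0)\geq0.1/3.171>0.0315$. A relative residual of $10^{-6}$ is guaranteed after the following numbers of iterations.
\begin{center}
\begin{tabular}{|l|l|c|}
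\hline
Estimate & Valid for & Iterations\\
\hline
\eqref{eq:old}, from \cite{Spillane} & full, restarted, truncated & 3468\\
\eqref{eq:one} & full, restarted, truncated & 2537\\
Min-max value on $[1,\kappa]+\ii[-\kappa\rho,\kappa\rho]$, as in \cite{SS2} & full & more than 870\\
\eqref{eq:beck} on the trapezoid & full & 461\\
\hline
\end{tabular}
\end{center}

\paragraph{A weak preconditioner with restarts}
Let $\kappa=10^5$, $\rho=1$ and $k=100$. Theorem~\ref{th:lower} gives $K_k(T)>0.8$, so the bound $2K_k(T)$ is uninformative. The relative decrease of the residual over one cycle that is guaranteed by \eqref{eq:old} is $2.5\cdot10^{-4}$, and by \eqref{eq:one} it is $3.4\cdot10^{-4}$. Since $D(t_{100})<936$, Theorem~\ref{th:cycle} guarantees $1.06\cdot10^{-3}$. For $\rho=1$, the gain over the one-step estimates grows like $\sqrt k$ until $k$ is of the order of $k_*$.

\section{Conclusion}

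The worst-case behaviour of WHP-GMRES has been described in terms of $\kappa$ and $\rho$. For one iteration, the factor is exactly $(\widehat\kappa-1)/(\widehat\kappa+1)$. For cycles of length $k\geq2$, the rate per iteration grows like $k^{\mu-1}$ up to $k_*=(\kappa\sqrt{1+\rho^2})^{1/\mu}$, and longer cycles gain at most a constant factor. More generally, for $k\geq2$, non-normality slows the worst-case rate of GMRES$(k)$ on a given convex set by at most an absolute factor. The constants $30$ and $270$ have not been optimized, and the exact worst case for $k\geq2$ is not determined here. For truncated methods, only the one-step estimate has been proved.

\end{document}
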